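\documentclass[oneside,12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dbox}{\dim_{\mathrm{box}}}
\newcommand{\dph}{\dim_{\PH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Thresholds for the Persistent Homology Dimension]{Thresholds for the Equality of the \\ Persistent Homology and Upper Box Dimensions}
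\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schweinhart's conjecture that the $\PH_i$-dimension of a bounded subset of $\R^m$ equals its upper box dimension once the latter is large enough. It suffices that it exceed $\max(i,\lceil m/2\rceil-1)$. For $i\geq1$ this threshold is optimal if $m$ is even or $i\geq (m-1)/2$, and is within one of optimal otherwise. In the plane, it lowers the known threshold from $1.5$ to $1$. We also show that the $\PH_1$-dimension of a subset of $\R^3$ can exceed its upper box dimension.
\end{abstract}
\maketitle

\section{Introduction}

The size of a fractal can be measured by the persistent homology of its finite subsets. The prototype is a theorem of Kozma, Lotker, and Stupp~\cite{KLS}, who recovered the upper box dimension of a metric space from the edge lengths of minimal spanning trees. These lengths record $0$-dimensional persistent homology, which led Schweinhart~\cite{S} to the following definition. For a finite point set $\bx\subset\R^m$, let $\PH_i(\bx)$ be the multiset of intervals of the $i$-dimensional reduced persistent homology of its \v{C}ech filtration, and let
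\[E^i_\alpha(\bx)=\sum_{(b,d)\in\PH_i(\bx)}(d-b)^\alpha\,.\]

\begin{Definition}
The \textbf{$\PH_i$-dimension} $\dph^i(X)$ of a bounded set $X\subset\R^m$ is the infimum of the $\alpha>0$ for which $E^i_\alpha$ is bounded on the finite subsets of $X$.
\end{Definition}

The theorem of~\cite{KLS} says that $\dph^0(X)$ is the upper box dimension $\dbox(X)$. This fails for $i\geq1$, because the cube $[0,1]^i$ has $\PH_i$-dimension zero. However, equality was expected for large sets.

\begin{conj}[Schweinhart~\cite{S}]\label{conj}
For $0\leq i<m$ there is a $\gamma<m$ so that $\dph^i(X)=\dbox(X)$ for all bounded $X\subset\R^m$ with $\dbox(X)>\gamma$.
\end{conj}

The main theorem of~\cite{S} is the case $i=1$, $m=2$, with $\gamma=1.5$, and that paper suggests that $\gamma=1$ should suffice there. It also shows that $\dph^1(X)\geq\dbox(X)$ if $\dbox(X)>m-1/2$, and that $\dph^i(X)\leq\min(i+1,\lceil m/2\rceil)\dbox(X)$. The bound $\dph^i(X)\leq m$ follows from work of Cohen-Steiner, Edelsbrunner, Harer, and Mileyko~\cite{CEHM}. To our knowledge, the conjecture has been open whenever $m>2$ and $i>0$.

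Throughout, $m\geq2$ and
\[q=\lceil m/2\rceil-1\,.\]
Our main result proves the conjecture.

\begin{theorem}\label{thm:main}
Let $X$ be a bounded subset of $\R^m$ and let $1\leq i<m$. If $\dbox(X)>\max(i,q)$, then
\[\dph^i(X)=\dbox(X)\,.\]
\end{theorem}

It combines two inequalities.

\begin{theorem}\label{thm:upper}
If $X\subset\R^m$ is bounded, then $\dph^i(X)\leq\max(q,\dbox(X))$ for all $i$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $X\subset\R^m$ is bounded and $\dbox(X)>i$, then $\dph^i(X)\geq\dbox(X)$.
\end{theorem}

The cube $[0,1]^i$ shows that the hypothesis of Theorem~\ref{thm:lower} is optimal for all $1\leq i<m$. It was asked in~\cite{S} whether $\dph^i\leq\dbox$ for all subsets of Euclidean space, that is, whether $q$ can be removed from Theorem~\ref{thm:upper}. It cannot be removed in any dimension $m\geq 3$.

\begin{theorem}\label{thm:examples}
Suppose that either
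\begin{itemize}
\item[(a)] $\kappa=\lfloor m/2\rfloor-1$ and $1\leq i\leq\kappa$, or
\item[(b)] $m\geq3$, $\kappa=2q/3$, and $i=1$.
\end{itemize}
For every $0<\theta<\kappa$ there is a compact set $X\subset\R^m$ with
\[\dbox(X)=\theta\qquad\text{and}\qquad\dph^i(X)\geq\frac{2\kappa\theta}{\kappa+\theta}>\theta\,.\]
\end{theorem}

Let $\gamma_i^m$ be the least $\gamma\geq0$ for which the conclusion of Conjecture~\ref{conj} holds. Theorems~\ref{thm:main} and~\ref{thm:examples}(a), together with the cube, give the following.

\begin{cor}\label{cor:gamma}
If $1\leq i<m$, then
\[\max(i,\lfloor m/2\rfloor-1)\leq\gamma_i^m\leq\max(i,\lceil m/2\rceil-1)\,.\]
In particular, $\gamma_i^m=\max(i,q)$ if $m$ is even or $i\geq(m-1)/2$.
\end{cor}

Thus $\gamma_i^m=i$ when $m\leq4$. We do not determine $\gamma_i^m$ exactly when $m\geq 5$ is odd and $i\leq(m-3)/2$.

The obstacle to an upper bound is that $n$ points in $\R^m$ can have on the order of $n^{\lceil m/2\rceil}$ intervals, as shown by Edelsbrunner and Pach~\cite{EP}. Edelsbrunner, Kahle, and Kanazawa~\cite{EKK} showed that $O(n)$ intervals contain $[1,1+\epsilon]$ when $\epsilon$ is fixed, but we need a precise dependence on $\epsilon$. We obtain one by counting nearly critical points of the distance function. For the lower bound, we slice a set by thin spherical shells and induct on $i$. The slices are controlled by a projection theorem, whose proof follows a strategy of Wu~\cite{W} and rests on Hochman's inverse theorem for entropy~\cite{H}.

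After some preliminaries, we prove Theorems~\ref{thm:upper} and~\ref{thm:examples} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}

Let $N_\delta(A)$ be the number of half-open cubes in the grid of mesh $\delta$ that meet $A$. It is comparable to the size of a maximal $\delta$-separated subset of $A$, and
\[\dbox(A)=\limsup_{\delta\to0}\frac{\log N_\delta(A)}{\log(1/\delta)}\,.\]
Logarithms are in base two, and a dyadic cube of side $2^{-j}$ has \textbf{level} $j$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$. The constant $C$ may depend on $m$ and on data fixed in the argument, but never on a scale. Bold lower case letters are finite point sets.

\subsection{Persistent Homology}

See~\cite{EH,CSGO} for background. Homology has coefficients in a fixed field, and is reduced unless we say otherwise. Let $\rad(\mathbf{s})$ be the radius of the smallest closed ball containing $\mathbf{s}$. The \textbf{\v{C}ech complex} $C_r(\bx)$ consists of the subsets $\mathbf{s}\subseteq\bx$ with $\rad(\mathbf{s})\leq r$. By the nerve theorem, $\PH_i(\bx)$ is also given by the sublevel sets of the distance to $\bx$.

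We use the stability theorem~\cite{CSGO}: if two tame functions differ by at most $\epsilon$, then the intervals of their sublevel filtrations have a partial matching that moves endpoints by at most $\epsilon$ and matches every interval longer than $2\epsilon$.

For $A\subset\R^m$, let $P_i(A)$ be the supremum of the lengths of the $\PH_i$ intervals of finite subsets of $A$, or zero if there are none. It is monotone in $A$, scales linearly, and does not depend on the ambient dimension. If every point of $A$ is within $\epsilon$ of a point of $B$, then stability gives
\begin{equation}\label{eq:stable}
P_i(A)\leq P_i(B)+2\epsilon\,.
\end{equation}

\begin{Lemma}\label{lem:cone}
Let $A$ be a set of diameter at most $t/2$ on the sphere of radius $t$ about $z$, and let $\psi(\rho)=t^2/(2\sqrt{t^2-\rho^2})$. Then
\[\rad(\mathbf{s}\cup\{z\})=\psi(\rad(\mathbf{s}))\]
for all finite non-empty $\mathbf{s}\subseteq A$. Also, $P_{i-1}(A)^2\leq4t\,P_i(A\cup\{z\})$ for $i\geq1$.
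\end{Lemma}
\begin{proof}
An enclosing ball is the smallest one exactly when its center is a convex combination of the points of the set that lie on its boundary. Take $z=0$, and let $w$ and $\rho\leq t/2$ be the center and radius for $\mathbf{s}$. For $p\in\mathbf{s}$,
\[t^2=|w|^2+|p-w|^2+2\ip{w}{p-w}\,.\]
Averaging over the convex combination gives $|w|^2=t^2-\rho^2$. It follows that $\ip{w}{p}\geq|w|^2$ on $\mathbf{s}$, with equality at the boundary points. So the ball centered at $t^2w/(2|w|^2)$ whose boundary passes through $0$ contains $\mathbf{s}$, and has those points on its boundary. Its center is on the segment $[0,w]$, so it is the smallest ball containing $\mathbf{s}\cup\{0\}$. Its radius is $\psi(\rho)$.

Now let $\by\subseteq A$ and $0\leq\rho\leq t/2$. The complex $C_{\psi(\rho)}(\by\cup\{z\})$ is the union of the full simplex on $\by$ and the cone over $C_\rho(\by)$. By Mayer--Vietoris, its $H_i$ is naturally isomorphic to $H_{i-1}(C_\rho(\by))$. Each $(b,d)\in\PH_{i-1}(\by)$ therefore gives an interval of $\PH_i(\by\cup\{z\})$ of length at least
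\[\psi(d)-\psi(b)\geq\frac{d^2-b^2}{4t}\geq\frac{(d-b)^2}{4t}\,.\qedhere\]
\end{proof}

\subsection{Entropy}

If $W$ is a bounded random vector, $W_j$ denotes the dyadic cube of level $j$ that contains it. We write $H$ for Shannon entropy and $I$ for mutual information. We often use that $H(A\mid B)=O(1)$ if each value of $B$ allows only $O(1)$ values of $A$.

\begin{theorem}[Hochman~{\cite[Theorems 2.7 and 4.11]{H}}]\label{thm:hochman}
For every $\epsilon>0$ and every integer $\ell\geq1$ there is an $\eta>0$ so that the following holds for all large $L$. Let $U,V\in[0,1)$ be independent random variables with
\[H((U+V)_L)\leq H(U_L)+\eta L\,.\]
Then for all but $\epsilon L$ values of $0\leq k<L$, either $H(U_{k+\ell}\mid U_k)\geq(1-\epsilon)\ell$ or $H(V_{k+\ell}\mid V_k)\leq\epsilon\ell$.
\end{theorem}

Hochman's conclusion concerns most of the dyadic intervals of level $k$. The form above follows by averaging over those intervals and renaming $\epsilon$.

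\section{An Upper Bound}\label{sec:upper}

Let $I_{i,\epsilon}(\bx)$ be the multiset of $\PH_i$ intervals of $\bx$ that are longer than $\epsilon$. We prove the following estimate, in which the constant depends only on $m$.

\begin{theorem}\label{thm:count}
If $\bx\subset\R^m$ has diameter at most one and $0<\epsilon\leq1/2$, then
\[|I_{i,\epsilon}(\bx)|\lesssim\log^3(1/\epsilon)\,\sup_{\epsilon\leq\sigma\leq1}N_\sigma(\bx)\Big(\frac{\sigma}{\epsilon}\Big)^q\,.\]
\end{theorem}

Fix $\bx$. Let $f(u)=\dist(u,\bx)^2$, and let $\Pi(u)$ be the set of points of $\bx$ nearest to $u$. Adding the inequalities $|u-p|^2\leq|u-p'|^2$ and $|u'-p'|^2\leq|u'-p|^2$ for nearest points $p,p'$ and taking convex combinations gives
\begin{equation}\label{eq:mono}
\ip{u-u'}{p-p'}\geq0\qquad\text{for }p\in\conv\Pi(u),\ p'\in\conv\Pi(u')\,.
\end{equation}
Define the set of \textbf{nearly critical points}
\[\Cr(\delta,r)=\{u:\dist(u,\conv\Pi(u))\leq\delta,\ \ r/2\leq\dist(u,\bx)\leq3r\}\,.\]

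\begin{Lemma}\label{lem:morse}
If $0<\delta\leq r$, the number of $(b,d)\in\PH_i(\bx)$ with $r\leq d\leq2r$ and $d^2-b^2>\delta^2$ is $O(N_\delta(\Cr(\delta,r)))$.
\end{Lemma}

\begin{Proposition}\label{prop:crit}
If $0<\delta\leq r/(4m+4)$, then
\[N_\delta(\Cr(\delta,r))\lesssim\log^2(r/\delta)\sup_{\delta\leq\sigma\leq6r}N_\sigma(\bx)\Big(\frac{\sigma r}{\delta^2}\Big)^q\,.\]
\end{Proposition}

We deduce the theorems first, and then prove these two statements.

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:upper}]
An interval $(b,d)\in I_{i,\epsilon}(\bx)$ has $r\leq d\leq2r$ for a power of two $r\in[\epsilon/2,1]$, and then $d^2-b^2>\epsilon r$. Apply Lemma~\ref{lem:morse} and Proposition~\ref{prop:crit} with $\delta=\sqrt{\epsilon r}/(6m+6)$, and sum over $r$. The scales $\sigma$ that occur satisfy $\epsilon\lesssim\sigma\lesssim1$, so this proves Theorem~\ref{thm:count}.

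Now rescale $X$ to have diameter at most $1/2$, and let $\alpha>t>\max(q,\dbox(X))$. Then $N_\sigma(\bx)\lesssim\sigma^{-t}$ uniformly over $\bx\subset X$, so $|I_{i,\epsilon}(\bx)|\lesssim\epsilon^{-t}\log^3(1/\epsilon)$. Grouping the intervals by length, $E^i_\alpha(\bx)\lesssim\sum_{k\geq1}k^32^{(t-\alpha)k}<\infty$.
\end{proof}

\subsection{Intervals and Nearly Critical Points}

We replace $f$ by its Lasry--Lions regularization~\cite{LL}, which is closely related to Edelsbrunner's skin surfaces~\cite{E}. We then count intervals by approximation on a mesh, in the spirit of~\cite{CEHM,B}.

\begin{proof}[Proof of Lemma~\ref{lem:morse}]
Let
\[g(x)=\max_{u\in\R^m}\big(f(u)-2|x-u|^2\big)\geq f(x)\,.\]
The function being maximized is a minimum of finitely many strictly concave quadratics in $u$. It has a unique maximizer $u(x)$, characterized by
\begin{equation}\label{eq:prox}
2x-u(x)\in\conv\Pi(u(x))\,.
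\end{equation}
By~\eqref{eq:mono}, the map $u(x)$ is $2$-Lipschitz. So $g$ is differentiable, and $\nabla g(x)=4(u(x)-x)$ is $12$-Lipschitz.

First, we show that $g$ has the same persistent homology as $f$. For $0\leq\lambda\leq1$ let $\Phi_\lambda(x)=(1-\lambda)x+\lambda u(x)$. Then
\[g(\Phi_\lambda(x))\geq g(x),\qquad f(\Phi_\lambda(x))\geq f(x),\qquad f(\Phi_1(x))\geq g(x)\,.\]
The first inequality follows by taking $u=u(x)$ in the definition of $g(\Phi_\lambda(x))$, the second from concavity, and the third from the definition of $g(x)$. Since $f$ and $g$ are proper, $\Phi$ extends to $S^m=\R^m\cup\{\infty\}$. It shows that the inclusion
\[\{f\geq t\}\cup\{\infty\}\subseteq\{g\geq t\}\cup\{\infty\}\]
is a homotopy equivalence. By Alexander duality, $\{g<t\}\subseteq\{f<t\}$ induces isomorphisms on homology for $t>0$. So the intervals of $g$ are the $(b^2,d^2)$ with $(b,d)\in\PH_i(\bx)$.

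Scale a fixed periodic triangulation of $\R^m$ by $c\delta$. Let $\hat g$ be the piecewise linear interpolant of $g$, with its vertex values perturbed slightly to make them distinct. If $c=c(m)$ is small, then $|\hat g-g|\leq\delta^2/4$, and $|\nabla\hat g-\nabla g(v)|\leq\delta$ on every $m$-simplex containing a vertex $v$.

Every interval of $\hat g$ dies at a vertex $v$, and the number that die at $v$ is at most the $i$-th Betti number of the lower link of $v$~\cite{EH}. This is $O(1)$. It is zero if $|\nabla g(v)|>\delta$. Indeed, extend $\hat g-\hat g(v)$ from the star of $v$ to a function on $\R^m$ that is positively homogeneous about $v$. This function increases at a positive rate in the direction $\nabla g(v)$. The set where it is negative is thus the region below a continuous graph, and is contractible. That set is homotopy equivalent to the lower link.

By stability, each interval counted in the lemma is matched to an interval of $\hat g$. The latter dies at a vertex $v$ with $|\nabla g(v)|\leq\delta$ and $|g(v)-d^2|\leq\delta^2/2$. The point $u=u(v)$ satisfies $|u-v|\leq\delta/4$ and
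\[f(u)=g(v)+2|u-v|^2\in[r^2/2,5r^2]\,,\]
so $u\in\Cr(\delta,r)$ by~\eqref{eq:prox}. There are $O(N_\delta(\Cr(\delta,r)))$ such vertices.
\end{proof}

\subsection{Counting Nearly Critical Points}

\begin{Lemma}\label{lem:graph}
Let $S\subset\R^m$ be $\rho$-separated with diameter at most $R$. Suppose that for each $u\in S$ there is a $k$-dimensional subspace $V_u$ with $\dist(u'-u,V_u)\leq|u'-u|/2$ for all $u'\in S$. Then $|S|\lesssim(1+R/\rho)^k$.
\end{Lemma}
\begin{proof}
Divide $S$ into $O(1)$ classes so that, in each class, the orthogonal projections onto the $V_u$ are within $1/4$ of the projection onto a single subspace $V$. The image of a class in $V$ is $\rho/4$-separated.
\end{proof}

The next lemma treats points that are nearly midway between two nearest neighbors. Such a point can move by changing either neighbor. The two kinds of motion are nearly orthogonal, so one of them has at most $q$ dimensions available.

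\begin{Lemma}\label{lem:pairs}
Let $0<\sigma\leq6$, and let $T$ be a $\sigma$-separated set within distance $3$ of $\bx$. Suppose that each $u\in T$ has points $a(u),b(u)\in\Pi(u)$ and a unit vector $e(u)$ with
\[|a(u)+b(u)-2u|\lesssim\sigma\qquad\text{and}\qquad|\ip{u'-u}{e(u)}|\lesssim|u'-u|^2\quad\text{for all }u'\in T\,.\]
Then $|T|\lesssim\log(12/\sigma)\,\sigma^{-q}N_\sigma(\bx)$.
\end{Lemma}
\begin{proof}
Let $K$ be a large constant. The constants in the bounds $O(1/K)$ below do not depend on $K$. Cut $T$ by a grid into pieces of diameter at most $1/K$, and divide each piece into $O_K(1)$ sets that are $K\sigma$-separated. A cube of mesh $\sigma$ contains a point $a(u)$ or $b(u)$ for only $O_K(1)$ of these sets. So we may assume that $T$ is one of them, and bound $|T|$ by $O(\log(12/\sigma)\sigma^{-q})$ times the number of cubes that contain such a point. Now
\begin{equation}\label{eq:horizontal}
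|\ip{u'-u}{e(u)}|=O(1/K)\,|u'-u|\qquad\text{for }u,u'\in T\,.
\end{equation}

Let $A(u)$ be the set of vectors $u'-u$, where $u'\in T\setminus\{u\}$ and $b(u')$ lies in the same cube as $b(u)$. Define $B(u)$ in the same way, with $a$ in place of $b$. Let $\xi=u'-u\in A(u)$ and $\zeta=u''-u\in B(u)$. Then $a(u')-a(u'')=2\xi+O(\sigma)$, so~\eqref{eq:mono} gives $\ip{\xi-\zeta}{2\xi+O(\sigma)}\geq0$. Both vectors have length at least $K\sigma$. Hence
\begin{equation}\label{eq:orthogonal}
\ip{\xi}{\zeta}\leq O(1/K)\,|\xi||\zeta|\qquad\text{if }|\xi|\leq|\zeta|/K\,.
\end{equation}

Call a set of vectors \textbf{flat above $R$} if there is a $q$-dimensional subspace $V$ so that $\dist(\xi,V)\leq|\xi|/2$ for all its elements with $|\xi|\geq R$. Let $R(u)$ be the least number $2^k\sigma$, $k\geq0$, above which $A(u)$ and $B(u)$ are both flat. It takes $O(\log(12/\sigma))$ values. Fix one of them, $R$, and a cube of mesh $\sigma$. Let $S$ be the set of $u$ so that $R(u)=R$, $b(u)$ lies in that cube, and either $R=\sigma$ or $B(u)$ is not flat above $R/2$. By the symmetry between $a$ and $b$, it suffices to show that $|S|\lesssim\sigma^{-q}$.

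If $u,u'\in S$ are distinct then $u'-u\in A(u)$, and $A(u)$ is flat above $R$. Applying Lemma~\ref{lem:graph} to a maximal $R$-separated subset, we cover $S$ by $O(R^{-q})$ balls of radius $R$. If $R=\sigma$, we are done.

Otherwise, for each $u\in S$ we can choose successively $q+1$ elements of $B(u)$ of length at least $R/2$, so that each of their unit directions $\zeta_1(u),\ldots,\zeta_{q+1}(u)$ is at distance more than $1/2$ from the span of the previous ones. By~\eqref{eq:horizontal}, if $K$ is large then the $q+2$ unit vectors $e(u),\zeta_1(u),\ldots,\zeta_{q+1}(u)$ span a parallelepiped whose volume is bounded below in terms of $m$.

Divide the part of $S$ in each ball into $O_K(1)$ classes of diameter at most $R/(2K)$, on which each $\zeta_l(u)$ varies by at most $1/K$. Let $u,u'$ be in the same class. Applying~\eqref{eq:orthogonal} at both $u$ and $u'$ gives the two-sided bound
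\[|\ip{u'-u}{\zeta_l(u)}|=O(1/K)\,|u'-u|\,.\]
Together with~\eqref{eq:horizontal}, this shows for large $K$ that $u'-u$ is within $|u'-u|/2$ of the orthogonal complement of the $q+2$ vectors. That complement has dimension $m-q-2\leq q$. By Lemma~\ref{lem:graph}, each class has $O((R/\sigma)^q)$ points, so $|S|\lesssim\sigma^{-q}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Rescale so that $r=1$, and let $\Lambda$ be a maximal $\delta$-separated subset of $\Cr(\delta,1)$. For $u\in\Lambda$, Carath\'eodory's theorem gives vectors $e_0,\ldots,e_m\in\Pi(u)-u$ and convex weights $\lambda_j$ with $|\sum\lambda_je_j|\leq\delta$ and $\lambda_0\geq1/(m+1)$. The $e_j$ have a common length in $[1/2,3]$. Let $e=e(u)=e_0/|e_0|$.

We first show that $\Lambda$ is nearly orthogonal to these vectors at $u$; compare Fu's study of critical points~\cite{Fu}. Let $u'\in\Lambda\setminus\{u\}$ and $\xi=u'-u$, so $|\xi|\geq\delta$. For each $j$,
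\[f(u')\leq|\xi-e_j|^2=f(u)+|\xi|^2-2\ip{\xi}{e_j}\,.\]
Averaging gives $f(u')\leq f(u)+3|\xi|^2$, and by symmetry $f(u)\leq f(u')+3|\xi|^2$. The display then shows that $\ip{\xi}{e_j}\leq2|\xi|^2$ for all $j$. As $\sum\lambda_j\ip{\xi}{e_j}\geq-|\xi|^2$, we conclude that
\begin{equation}\label{eq:flat}
|\ip{\xi}{\lambda_je_j}|\leq3|\xi|^2\quad\text{for all }j,\qquad\text{and so}\qquad|\ip{\xi}{e}|\lesssim|\xi|^2\,.
\end{equation}

Let $\omega(u)=\max_j\dist(\lambda_je_j,\R e)$, and let $\sigma(u)\leq6$ be the least number $2^k\delta$, $k\geq0$, that is at least $\omega(u)$. Fix $\sigma$ and let $\Lambda_\sigma=\{u\in\Lambda:\sigma(u)=\sigma\}$.

We claim that a ball of radius $\sigma$ contains $O((\sigma/\delta)^{m-2})$ points of $\Lambda_\sigma$. This is clear if $\sigma=\delta$. Otherwise $\omega(u)>\sigma/2$, and~\eqref{eq:flat} gives a unit vector $e'\perp e$ with $|\ip{\xi}{e'}|\lesssim|\xi|^2/\sigma$. The claim follows from Lemma~\ref{lem:graph}, applied with $V_u=\{e,e'\}^\perp$ to pieces whose diameter is a small constant times $\sigma$.

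Next, let $u\in\Lambda_\sigma$. We have
\[\sum_{j\geq1}\lambda_j\ip{e_j}{e}\leq\delta-\lambda_0|e_0|\leq-\frac1{4m+4}\,,\]
so some $j$ has $\lambda_j\gtrsim1$ and $\ip{e_j}{e}<0$. Then $\dist(e_j,\R e)\lesssim\sigma$. Because $|e_j|=|e_0|$, it follows that $|e_0+e_j|\lesssim\sigma$. So Lemma~\ref{lem:pairs} applies to a maximal $\sigma$-separated subset of $\Lambda_\sigma$, with $a(u)=u+e_0$ and $b(u)=u+e_j$. Since $m-2\leq2q$,
\[|\Lambda_\sigma|\lesssim\Big(\frac\sigma\delta\Big)^{m-2}\log(12/\sigma)\,\sigma^{-q}N_\sigma(\bx)\lesssim\log(1/\delta)\,N_\sigma(\bx)\Big(\frac{\sigma}{\delta^2}\Big)^q\,.\]
Sum over the $O(\log(1/\delta))$ values of $\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.

\subsection{Examples with Many Long Intervals}

The first configuration below is a spherical version of Lenz's orthogonal circles, which are used in~\cite{EP}. The second is a version of the opposing arcs that Edelsbrunner suggested in~\cite{S}. Their intervals are much shorter than the spacing of their points. The additional observation is that shrinking a configuration therefore costs more box dimension than $\PH_i$-dimension.

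\begin{Lemma}\label{lem:blocks}
Let $\kappa$ and $i$ be as in Theorem~\ref{thm:examples}. For all small $\delta$ there is a set $\by_\delta\subset B(0,2)$ so that
\begin{itemize}
\item $N_\sigma(\by_\delta)\lesssim\max(\sigma,\delta)^{-\kappa}$ for $\sigma\leq1$, and $N_\delta(\by_\delta)\gtrsim\delta^{-\kappa}$;
\item $\PH_i(\by_\delta)$ has $\gtrsim\delta^{-2\kappa}$ intervals of length $\gtrsim\delta^2$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Take a cap of diameter $1/10$ in the unit sphere of each summand of $\R^{\kappa+1}\oplus\R^{\kappa+1}\subseteq\R^m$. Let $\mathbf{a}$ be a maximal $10\delta$-separated subset of the first cap. In the second, let $\mathbf{b}$ be the union of the vertex sets of $\gtrsim\delta^{-\kappa}$ regular $i$-simplices of circumradius $\delta$, at mutual distances at least $10\delta$. This is possible because $i\leq\kappa$. The set $\by_\delta=\mathbf{a}\cup\mathbf{b}$ has the first property.

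Let $c\delta$, with $c<1$, be the circumradius of a facet of these simplices. For $c\delta\leq\rho<\delta$, the complex $C_\rho(\mathbf{b})$ is a fixed disjoint union $\Sigma$ of boundaries of $i$-simplices. All distances from $\mathbf{a}$ to $\mathbf{b}$ equal $\sqrt2$, so Lemma~\ref{lem:cone} applies with $t=\sqrt2$ and with $z$ in either set. It shows that $C_{\psi(\rho)}(\by_\delta)$ consists of the full simplices on $\mathbf{a}$ and on $\mathbf{b}$, together with a cone over $\Sigma$ from each point of $\mathbf{a}$.

The $i$-th homology of this complex relative to the two full simplices is a sum of $|\mathbf{a}|$ copies of the unreduced group $H_{i-1}(\Sigma)$. So its $i$-th Betti number is $\gtrsim\delta^{-2\kappa}$. The complex is constant on the range $[\psi(c\delta),\psi(\delta))$, which has length $\gtrsim\delta^2$.

(b) Let $G=\delta\Z^q\cap B(0,\delta^{1/3})$, which has size comparable to $\delta^{-\kappa}$. In $\R^q\oplus\R^q\oplus\R\subseteq\R^m$, let $\by_\delta$ consist of the points
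\[p_a=(a,0,1-|a|^2/4)\qquad\text{and}\qquad p'_b=(0,b,|b|^2/4-1)\qquad(a,b\in G)\,.\]
The first property holds, because $1+(\delta^{1/3}/\sigma)^q\lesssim\sigma^{-\kappa}$ for $\delta\leq\sigma\leq1$.

Fix an edge from $p=p_a$ to $p'=p'_b$, with midpoint $o$ and length $2r$, and a third point $y$. By symmetry, assume $y=p_{a'}$. We have $|p_a-p'_b|^2=4+(|a|^2+|b|^2)^2/16$, whose gradient in $a$ has length at most $\delta/2$ on $B(0,\delta^{1/3})$. As $|y-p|\geq|a'-a|\geq\delta$,
\[|y-o|^2-r^2=\tfrac12\big(|y-p|^2+|y-p'|^2-|p-p'|^2\big)\geq\tfrac14|y-p|^2\,.\]
Suppose that a ball with center $o+\xi$ and squared radius $r^2+\tau$ contains all three points. Because it contains $p$ and $p'$, we have $|\xi|^2+2|\ip{\xi}{p-o}|\leq\tau$. Because it contains $y$, we then have
\[\tfrac14|y-p|^2\leq2\tau+2\sqrt\tau\,|y-p|\,,\]
so $\tau\gtrsim\delta^2$. Thus every triangle containing one of the $|G|^2$ edges $p_ap'_b$ enters the filtration $\gtrsim\delta^2$ later than that edge.

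Add the simplices one at a time. All but at most $2|G|-1$ of these edges create a $\PH_1$ interval. That interval ends when a cycle containing the edge becomes a boundary, which requires a triangle containing the edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $r_\delta=\delta^{\kappa/\theta-1}$, so that $(r_\delta\delta)^{-\theta}=\delta^{-\kappa}$. Let $X$ be the union of $\{0\}$ and the sets $r_\delta\by_\delta$, for $\delta=2^{-j}$ and all large $j$. The sets with $r_\delta<\sigma$ together meet $O(1)$ cubes of mesh $\sigma$. Each of the $O(\log(1/\sigma))$ others meets
\[O\big(\max(\sigma/r_\delta,\delta)^{-\kappa}\big)=O(\sigma^{-\theta})\]
cubes, and this order is attained at $\sigma=r_\delta\delta$. So $\dbox(X)=\theta$. On the other hand,
\[E^i_\alpha(r_\delta\by_\delta)\gtrsim\delta^{-2\kappa}(r_\delta\delta^2)^\alpha=\delta^{\alpha(\kappa+\theta)/\theta-2\kappa}\,,\]
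which is unbounded if $\alpha<2\kappa\theta/(\kappa+\theta)$.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

As in~\cite{S}, we reduce the lower bound to an extremal question: how large can a set be if none of its subsets has an interval?

\begin{Definition}
A set $F\subset\R^m$ is \textbf{$i$-free} if $P_i(F)=0$. Let $2^{h(n)}$ be the largest number of level $n$ cubes of $[0,1)^m$ that an $i$-free set can meet, and let
\[s_i^m=\lim_{n\to\infty}h(n)/n=\inf_{n\geq1}h(n)/n\,.\]
\end{Definition}

Freeness is preserved by similarities and by passing to subsets. So $h$ is subadditive and the limit exists. By~\eqref{eq:stable}, freeness is also preserved by Hausdorff limits.

\begin{Proposition}\label{prop:free}
$s_i^m\leq i$ for all $i\geq0$ and $m\geq1$.
\end{Proposition}

We first show that this implies Theorem~\ref{thm:lower}.

\begin{Lemma}\label{lem:compact}
Let $t>s_i^m$ and $A\subset\R^m$.
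\begin{itemize}
\item[(a)] There are $n\geq1$ and $c>0$, independent of $A$, with the following property. If $Q$ is a dyadic cube of side $\rho$ and $P_i(A\cap Q)\leq c\rho$, then $A$ meets at most $2^{tn}$ of its dyadic subcubes of side $2^{-n}\rho$.
\item[(b)] If $P_i(A)\leq\rho\leq R$ and $\diam A\leq R$, then $N_\rho(A)\lesssim(R/\rho)^t$, with a constant independent of $A$.
\end{itemize}
\end{Lemma}
\begin{proof}
Choose $n$ with $6^m2^{h(n)}\leq2^{tn}$. If no $c$ works in (a), there are finite sets $A_k\subset[0,1)^m$ with $P_i(A_k)\to0$, each meeting more than $2^{tn}$ cubes of level $n$. A subsequence converges to a compact set $F\subseteq[0,1]^m$, which is $i$-free by~\eqref{eq:stable}. This set meets at most $2^m2^{h(n)}$ cubes of level $n$. Eventually $A_k$ meets only those cubes and their neighbors, a contradiction. For (b), apply (a) repeatedly, starting with cubes of side comparable to $R$ and stopping when the side is less than $\rho/c$.
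\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\alpha>\max(i,\dph^i(X))$. We will show that $\dbox(X)\leq\alpha$. Choose $i<t<\alpha$. By Proposition~\ref{prop:free}, Lemma~\ref{lem:compact}(a) applies and provides $n$ and $c$. Call a dyadic cube $Q$ of side $\rho$ \textbf{rich} if $P_i(X\cap Q)>c\rho$.

A fixed proportion of the rich cubes of side $\rho$ are at mutual distances greater than $2\sqrt m\rho$. In each of these, choose a finite subset of $X$ with an interval longer than $c\rho$. The intervals die by radius $\sqrt m\rho$, before the subsets interact, so they all occur in the persistent homology of the union. Since $E^i_\alpha$ is bounded, there are $O(\rho^{-\alpha})$ rich cubes of side $\rho$. Therefore
\[N_{2^{-n}\rho}(X)\leq2^{tn}N_\rho(X)+O(\rho^{-\alpha})\,.\]
As $t<\alpha$, iteration gives $N_\rho(X)\lesssim\rho^{-\alpha}$ for $\rho=2^{-jn}$, $j\geq0$.
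\end{proof}

\subsection{A Bound for $s_i^m$}

Let $F$ be $i$-free and $z\in F$. By Lemma~\ref{lem:cone}, a shell of thickness $\rho^2$ about $z$ cuts $F$ in a set that is nearly $(i-1)$-free at scale $\rho$. If $F$ has dimension greater than $i$, induction forces typical $\rho$-cubes of $F$ to have small projections in the direction of $z$. We rule this out with a projection theorem.

\begin{Definition}
A random point $Y\in[0,1)^m$ is \textbf{$h$-thin} if, for all $j,l\geq0$, each cube of level $j$ has at most $2^{h(l)}$ subcubes of level $j+l$ with positive probability.

A bounded random point $Z\in\R^m$ is \textbf{spread} if for every $\epsilon>0$ there are a $\tau>0$ and infinitely many $N$ with the following property. Choose a cube with the law of $Z_N$, and then choose $Z^0,\ldots,Z^m$ independently from the law of $Z$ conditioned on that cube. Then the vectors $v_r=2^N(Z^r-Z^0)$ satisfy
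\[\mathbb{P}\big(|\det(v_1,\ldots,v_m)|<\tau\big)\leq\epsilon\,.\]
\end{Definition}

\begin{Proposition}\label{prop:proj}
Let $h$ be a function with $h(l)/l\to s>1$. Let $Y^{(n)}$ be $h$-thin random points with $H(Y^{(n)}_n)\geq(s-o(1))n$. Let $Z$ be spread and independent of them, and let $x_n$ be a bounded sequence in $\R^m$. Then $W^{(n)}=\ip{Z-x_n}{Y^{(n)}}$ satisfies
\[\liminf_{n\to\infty}\frac1nH\big(W^{(n)}_n\mid Z\big)\geq1\,.\]
\end{Proposition}

The proof is in Section~\ref{sec:proj}.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Suppose that $s=s_i^m>i$, with $i$ minimal and then $m$ minimal. A $0$-free set has at most one point, so $i\geq1$. Thus $m\geq s>1$, and
\[s_{i-1}^m\leq i-1,\qquad s_i^{m-1}\leq i\,.\]

\emph{Step 1: an extremal measure.} We use Furstenberg's microset construction~\cite{Fur}. Let $0<t<s$, and let $\nu$ be the uniform measure on an $i$-free subset of $[0,1)^m$ with one point in each of $2^{h(k)}\geq2^{sk}$ cubes of level $k$. Choose a cube $Q$, of level $0\leq j\leq k$, that maximizes $2^{tj}\nu(Q)$. Then
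\[1\leq2^{tj}\nu(Q)\leq2^{tk+h(k-j)-sk}\,,\]
so $k-j\to\infty$ as $k\to\infty$. Condition $\nu$ on $Q$ and rescale $Q$ to the unit cube. By maximality, the resulting measure gives mass at most $2^{-tl}$ to every cube of level $l\leq k-j$. Let $k\to\infty$ and then $t\to s$, passing to subsequences. We obtain a probability measure $\mu$ on a compact $i$-free set $F$ with $\mu(B(x,r))\lesssim r^s$.

Choose compact sets $F_1,F_2\subset F$ of positive measure with $\dist(F_1,F_2)>4\diam F_1$. After a similarity, $F\subset[0,1)^m$. Let $Y$ and $Z$ be independent, with the laws of $\mu$ conditioned on $F_1$ and $F_2$. Both are $h$-thin, and
\begin{equation}\label{eq:frostman}
H(Y_n),\,H(Z_n)\geq sn-O(1)\,.
\end{equation}

\emph{Step 2: $Z$ is spread.} Fix $i<t<s$ and a large $l$. By~\eqref{eq:frostman} and the chain rule, there are infinitely many $N$ with $H(Z_{N+l}\mid Z_N)\geq sl-1$. Let $Q$ be a cube of level $N$, and let $A$ be the part of $F\cap Q$ within $2^{-N-l}$ of a hyperplane. By~\eqref{eq:stable}, the projection of $A$ to the hyperplane has $P_i\leq2^{1-N-l}$. Lemma~\ref{lem:compact}(b), in dimension $m-1$, shows that $A$ meets $O(2^{tl})$ cubes of level $N+l$.

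Let $p_Q$ be the supremum over hyperplanes of $\mathbb{P}(Z\in A\mid Z\in Q)$. Then
\[H(Z_{N+l}\mid Z\in Q)\leq p_Q\,tl+(1-p_Q)h(l)+O(1)\,.\]
Averaging over $Q$ gives $(s-t)l\;\mathbb{E}p_Q\leq h(l)-sl+O(1)=o(l)$. Outside an event of probability $m\,\mathbb{E}p_Q$, each $Z^r$ is farther than $2^{-N-l}$ from the affine span of $Z^0,\ldots,Z^{r-1}$. In that case $|\det(v_1,\ldots,v_m)|\geq2^{-ml}$. Taking $l$ large shows that $Z$ is spread.

\emph{Step 3: shells.} Let $z\in F_2$, and let $A$ be the set of $y\in F_1$ for which $|y-z|^2$ lies in a given interval of length $4^{-n}$. Radial projection onto a sphere about $z$ moves $A$ by $O(4^{-n})$ to a set $A'$. By~\eqref{eq:stable}, $P_i(A'\cup\{z\})\lesssim4^{-n}$. For large $n$, Lemma~\ref{lem:cone} gives $P_{i-1}(A')\lesssim2^{-n}$, and so $P_{i-1}(A)\lesssim2^{-n}$. By Lemma~\ref{lem:compact}(b), $A$ meets at most $2^{(i-1+o(1))n}$ cubes of level $n$, uniformly in $z$ and the interval.

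Let $D=|Y-Z|^2$. We have shown that $H(Y_n\mid D_{2n},Z)\leq(i-1+o(1))n$. Therefore
\begin{align*}
H(D_{2n}\mid Y_n,Z)&=H(D_{2n}\mid Z)+H(Y_n\mid D_{2n},Z)-H(Y_n)\\
&\leq\big(2+(i-1)-s+o(1)\big)n\,.
\end{align*}
For large $n$ this is at most $(1-2\beta)n$, where $\beta=\min(1,s-i)/3>0$.

\emph{Step 4: linearization.} For a cube $Q$ of level $n$ with lower corner $x_Q$, let $Y^Q$ be $2^n(Y-x_Q)$ conditioned on $Y\in Q$. It is $h$-thin. On this event,
\[D=|Z-x_Q|^2-2^{1-n}\ip{Z-x_Q}{Y^Q}+O(4^{-n})\,.\]
Choose $Q$ with the law of $Y_n$. By Step 3 and Markov's inequality, with probability at least $\beta$,
\begin{equation}\label{eq:small}
H\big(\ip{Z-x_Q}{Y^Q}_n\mid Z\big)\leq(1-\beta)n+O(1)\,.
\end{equation}
Also, $H(Y^Q_n)\leq h(n)=(s+o(1))n$ for every $Q$, while its mean is
\[H(Y_{2n})-H(Y_n)\geq2sn-h(n)-O(1)=(s-o(1))n\,.\]
So $H(Y^Q_n)\geq(s-o(1))n$ with probability $1-o(1)$. For each large $n$, choose a cube that satisfies both this and~\eqref{eq:small}. The resulting sequence contradicts Proposition~\ref{prop:proj}.
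\end{proof}

\subsection{A Projection Theorem}\label{sec:proj}

In the plane, results like Proposition~\ref{prop:proj} are due to Orponen~\cite{O} and Wu~\cite{W}. We take from Wu the idea of comparing nearby directions by means of Hochman's theorem. We need a statement in $\R^m$ for sequences of measures, so we give a complete proof. First, we put Theorem~\ref{thm:hochman} in a form that can be averaged.

\begin{Lemma}\label{lem:inverse}
Let $\epsilon,\tau>0$. For all large $\ell$ there is an $\eta>0$ so that the following holds for all large $L$. Let $U\in[0,1)$ and $T\in[0,1)^m$ be independent, and let $v_1,\ldots,v_m\in[-1,1]^m$ satisfy $|\det(v_1,\ldots,v_m)|\geq\tau$. Let $b$ be the proportion of $0\leq k<L$ with $H(T_{k+\ell}\mid T_k)\leq\epsilon\ell$, and let
\[\Gamma_r=H\big((U+\ip{v_r}{T})_L\big)-H(U_L)+1\,.\]
Then
\[\frac{H(U_L)}{L}\geq1-3\epsilon-b-\frac1{\eta L}\sum_{r=1}^m\Gamma_r\,.\]
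Also, $\Gamma_r\geq0$ regardless of the determinant.
\end{Lemma}
\begin{proof}
Conditioning on $T$ shows that $\Gamma_r\geq0$. So we may assume that $\Gamma_r\leq\eta L$ for all $r$. Apply Theorem~\ref{thm:hochman}, with $\epsilon/(2m)$ in place of $\epsilon$, to $U$ and each $V^r=\ip{v_r}{T}$. To bring the variables into $[0,1)$, add $m$ to $V^r$ and divide both by a fixed power of two; this only shifts the levels by a constant.

For all but $\epsilon L$ values of $k$, either $H(U_{k+\ell}\mid U_k)\geq(1-\epsilon)\ell$, or $H(V^r_{k+\ell}\mid V^r_k)\leq\epsilon\ell/(2m)$ for every $r$. The $V^r_{k+\ell}$ determine $T_{k+\ell}$ up to $O_\tau(1)$ choices, and $T_k$ determines each $V^r_k$ up to $O(1)$ choices. So in the second case, $H(T_{k+\ell}\mid T_k)\leq\epsilon\ell/2+O_\tau(1)\leq\epsilon\ell$. The first case therefore holds for at least $(1-\epsilon-b)L$ values of $k$. By the chain rule,
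\[H(U_L)\geq\frac1\ell\sum_{k<L}H(U_{k+\ell}\mid U_k)-\ell\geq(1-2\epsilon-b)L-\ell\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
We drop the superscript $(n)$. All entropies are conditioned on $Z$, and on its copies once they are introduced. Fix a free ultrafilter on a subsequence that realizes the lower limit. For a bounded quantity $G(n,j)$, let $\Av G$ be the limit of $\frac1n\sum_{0\leq j<n}G(n,j)$ along the ultrafilter. It is unchanged if $j$ is shifted by a constant. By the chain rule, the lower limit in question is $\Av H(W_{j+1}\mid W_j)$, and
\begin{equation}\label{eq:Yrate}
\Av H(Y_{j+\ell}\mid Y_j)\geq s\ell\,.
\end{equation}

\emph{Step 1: an entropy rate.} For $k\geq0$ let
\[\Delta(k)=\Av H(W_{j+k+1}\mid W_{j+k},Y_j)\,.\]
Conditioning reduces entropy. So, by shift invariance, $\Delta(k)$ is non-decreasing and is at most $\Av H(W_{j+1}\mid W_j)\leq1$. It suffices to show that its limit $\Delta_\infty$ is at least one. For $0\leq l\leq a\leq a'$, the chain rule and shift invariance give
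\begin{align}
\Av H(W_{j+a'}\mid W_{j+a},Y_j)&=\sum_{a\leq k<a'}\Delta(k)\,,\label{eq:rate}\\
\Av I(W_{j+a'};Y_{j+l}\mid W_{j+a},Y_j)&=\sum_{a\leq k<a'}\big(\Delta(k)-\Delta(k-l)\big)\leq\sum_{a-l\leq k<a}\big(\Delta_\infty-\Delta(k)\big)\,.\label{eq:info}
\end{align}

\emph{Step 2: nearby directions.} We choose parameters in the following order. Fix $0<\epsilon<(s-1)/2$, and take $\tau$ from the definition of a spread point. Choose $\ell$ large, then $\eta$ from Lemma~\ref{lem:inverse}, and then $L$ large. Finally, let $N\geq L+\ell$ be one of the levels provided by the definition. Take $Z=Z^0,Z^1,\ldots,Z^m$ and $v_r$ as in that definition, independent of $Y$. Let $W^r=\ip{Z^r-x_n}{Y}$. Each $Z^r$ has the law of $Z$, so~\eqref{eq:rate} also holds for $W^r$.

An \textbf{atom} is a value of $(Z^0,\ldots,Z^m,Y_j,W_{j+N})$. On each atom, let $U$ and $T$ be the fractional parts of $2^{j+N}W$ and $2^jY$. Then
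\begin{equation}\label{eq:sum}
2^{j+N}W^r=U+\ip{v_r}{T}+\text{a constant depending on the atom}\,.
\end{equation}
Let $U^*$ and $T^*$ be independent, with the laws of $U$ and $T$ on the atom. Let $b$ and $\Gamma_r$ be the quantities of Lemma~\ref{lem:inverse} for this pair. Apply that lemma on the atoms where the determinant is at least $\tau$ in absolute value; the others have probability at most $\epsilon$. Write $\mathbb{E}$ for the mean over atoms. By~\eqref{eq:rate}, $\Av\mathbb{E}H(U_L)\leq\Delta_\infty L$, so
\begin{equation}\label{eq:main}
\Delta_\infty\geq1-4\epsilon-\Av\mathbb{E}b-\frac1{\eta L}\sum_{r=1}^m\Av\mathbb{E}\Gamma_r\,.
\end{equation}
It remains to bound the last two terms.

\emph{Step 3: the entropy of the sum does not grow.} By~\eqref{eq:sum}, an atom determines $W^r_{j+N}$ up to $O(1)$ choices, and
\[\mathbb{E}H\big((U+\ip{v_r}{T})_L\big)\leq H(W^r_{j+N+L}\mid W^r_{j+N},Y_j)+O(1)\,.\]
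The average of the right side is at most $\Delta_\infty L+O(1)$, by~\eqref{eq:rate}.

Let $\iota=I(U_L;T_L)$ on the atom. By Pinsker's inequality, we can couple $(U,T)$ and $(U^*,T^*)$ so that $(U_L,T_L)=(U^*_L,T^*_L)$ outside an event of probability at most $\sqrt\iota$. Outside that event, the two sums differ by $O(2^{-L})$. Hence
\[H\big((U^*+\ip{v_r}{T^*})_L\big)\leq H\big((U+\ip{v_r}{T})_L\big)+L\sqrt\iota+O(1)\,.\]
By~\eqref{eq:info}, $\Av\mathbb{E}\iota\leq L(\Delta_\infty-\Delta(N-L))$, which tends to zero as $N\to\infty$. By~\eqref{eq:rate}, $\Av\mathbb{E}H(U_L)\to\Delta_\infty L$. Therefore
\begin{equation}\label{eq:gamma}
\limsup_{N\to\infty}\Av\mathbb{E}\Gamma_r\leq C\,,
\end{equation}
where $C$ depends only on $m$.

\emph{Step 4: $T$ branches at almost all levels.} This is where we use $s>1$. Fix $0\leq k<L$ and the values of the $Z^r$, and write $j'=j+k$. Let $\mathcal{B}$ be the union of the atoms on which $H(T_{k+\ell}\mid T_k)\leq\epsilon\ell$, and let $p$ be its probability. Since $Y$ is $h$-thin,
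\[H(Y_{j'+\ell}\mid Y_{j'})\leq1+(1-p)h(\ell)+p\,H(Y_{j'+\ell}\mid Y_{j'},\mathcal{B})\,.\]
As $j+N\geq j'+\ell$, the last entropy is at most
\[H(W_{j'+\ell}\mid Y_{j'},\mathcal{B})+H(Y_{j'+\ell}\mid Y_{j'},W_{j+N},\mathcal{B})+I(W_{j+N};Y_{j'+\ell}\mid W_{j'+\ell},Y_{j'},\mathcal{B})\,.\]
The first term is at most $\ell+O(1)$. The second is at most $\epsilon\ell$, by the definition of $\mathcal{B}$. The event $\mathcal{B}$ is determined by $(Y_{j'},W_{j+N})$, so $p$ times the third term is at most $I(W_{j+N};Y_{j'+\ell}\mid W_{j'+\ell},Y_{j'})$.

Take the mean over the $Z^r$ and apply $\Av$. Let $\bar p$ be the resulting average of $p$. Using~\eqref{eq:Yrate}, and~\eqref{eq:info} with $a=l=\ell$, we find
\[\bar p\,\big(h(\ell)-(1+\epsilon)\ell\big)\leq h(\ell)-s\ell+O(1)+\sum_{0\leq k'<\ell}\big(\Delta_\infty-\Delta(k')\big)\,.\]
The right side is $o(\ell)$, and does not depend on $k$, $L$, or $N$. Since $s>1+\epsilon$, we have $\bar p\leq\epsilon$ if $\ell$ was chosen large enough. Averaging over $k$ gives $\Av\mathbb{E}b\leq\epsilon$.

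Combining this with~\eqref{eq:main} and~\eqref{eq:gamma}, and letting $N\to\infty$, we obtain
\[\Delta_\infty\geq1-5\epsilon-\frac{mC}{\eta L}\,.\]
Let $L\to\infty$, and then $\epsilon\to0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:main}.

\section{Conclusion}

Conjecture~\ref{conj} holds for all $i$ and $m$, and Corollary~\ref{cor:gamma} gives the optimal threshold except when $m\geq5$ is odd and $1\leq i\leq(m-3)/2$. In those cases we know that $(m-3)/2\leq\gamma_i^m\leq(m-1)/2$. The lower end is not always the answer, since Theorem~\ref{thm:examples}(b) gives $\gamma_1^5\geq4/3$. By Theorem~\ref{thm:lower}, what remains is solely the question of when the $\PH_i$-dimension can exceed the box dimension. Our arguments are specific to the \v{C}ech complex, and we do not address the corresponding questions of~\cite{S} for the Rips complex.

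\end{document}
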